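# Shortcuts through virtual and twisted knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the virtual unknotting number of a classical knot equals its unknotting number. More generally, the Gordian graph of classical knots embeds isometrically in those of virtual and twisted knots. We also prove that classical framed links related by the virtual Kirby calculus are related by the classical Kirby calculus, which solves a problem of Fenn, Kauffman and Manturov. In dimension four, by contrast, non-orientable thickenings do give a shortcut. Tying a strongly negative amphichiral knot into a projective line in $\mathbb{RP}^3$ does not change its concordance class. Hence there are classical knots with twisted slice genus at most one and arbitrarily large slice genus.

## 1. Introduction

Virtual links are links in thickened oriented surfaces, up to stabilization [CKS]. Bourgoin [Bo] extended this picture to the oriented $I$-bundles over arbitrary closed surfaces. His *twisted links* are described by virtual diagrams with bars on the edges.

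Classical links that are equivalent as virtual or twisted links are isotopic [GPV, Ku, Bo]. We ask whether the larger theories give shortcuts between classical links once a further move is allowed: a crossing change, a Kirby move, or a saddle. Everything is smooth unless stated otherwise.

### 1.1 Crossing changes

For oriented classical links $L,L'$, let $d(L,L')$ be the least number of crossing changes needed to pass from $L$ to $L'$. Define $d_v$ and $d_{tw}$ in the same way, allowing the intermediate diagrams to be virtual or twisted, respectively. Clearly $d_{tw}\le d_v\le d$.

Byberi and Chernov [BC] defined the virtual bridge number and the virtual unknotting number $u_v(K)=d_v(K,\text{unknot})$. They observed that these are at most their classical counterparts, and the problem is whether equality holds. The previously known results are as follows.

- Manturov's projection from virtual to classical knots gives equality for the crossing number and, as Chernov observed, for the bridge number [Ma]. The projection depends on the over/under information, so it gives no control over crossing changes.
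- The embedding theorem above gives $u_v(K)=u(K)$ when $u(K)\le1$.
- Equality also follows when $u(K)$ is detected by a lower bound that extends to virtual knots. The main example is Rasmussen's invariant [DKK], which handles torus knots.

The equality is sometimes taken for granted, but we know of no proof of it.

**Theorem A.** *Let $L$ be a classical link, and let $L'$ be a classical knot or a split union of classical knots, with the same number of components as $L$. Then*
$$d_{tw}(L,L')=d_v(L,L')=d(L,L').$$
*In particular, the virtual and twisted unknotting numbers of every classical knot equal its unknotting number. The same holds for unlinking numbers.*

### 1.2 Kirby moves

Dye and Kauffman [DK] defined a *virtual 3-manifold* to be a class of blackboard-framed virtual diagrams. The moves are the framed Reidemeister moves, the virtual moves, handle slides, and blowing up or down. Fenn, Kauffman and Manturov asked whether classical framed links that are equivalent in this calculus are equivalent in Kirby's ([FKM], problem "Virtual three manifolds"; see also [FIKM]).

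It was known that the fundamental group and the Witten–Reshetikhin–Turaev invariants of the surgered manifold are invariants of the virtual calculus [DK]. We show that the oriented manifold itself is determined.

**Theorem B.** *If classical framed links $L,L'$ are related by the virtual Kirby calculus, then the surgered manifolds $S^3(L)$ and $S^3(L')$ are orientation-preservingly diffeomorphic. Hence $L$ and $L'$ are related by the classical Kirby calculus. This remains true if the intermediate framed links may lie in oriented thickenings of non-orientable surfaces.*

### 1.3 Saddles

The knot concordance group $\mathcal C$ acts on the concordance classes of knots in a closed oriented 3-manifold $Y$ by tying in local knots. Friedl, Nagel, Orson and Powell [FNOP, §1] asked for which $Y$ and which free homotopy classes this action is free.

Two results were known. The unknot always has trivial stabilizer [NOPP]. A knot that meets a 2-sphere once is fixed by all of $\mathcal C$, by the light bulb trick. We know of no earlier example of a nontrivial stabilizer in an irreducible manifold.

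A knot in $S^3=\mathbb R^3\cup\{\infty\}$ is *strongly negative amphichiral* if it can be positioned to contain $0$ and $\infty$ and to be invariant under $\rho(x)=-x$. The figure-eight knot is an example.

**Theorem C.** *Let $K$ be strongly negative amphichiral, and let $\ell\subset\mathbb{RP}^3$ be a projective line. Then $\ell\#K$ is smoothly concordant to $\ell$ in $\mathbb{RP}^3\times[0,1]$.*

In Section 7 we deduce two consequences.

- The twisted slice genus of classical knots can be arbitrarily far below their slice genus.
- The stabilizer of $\ell$ in $\mathcal C$ is an infinite group of exponent two.

We also show there that the action is free whenever $Y$ is aspherical.

Theorems A and B settle the unknotting problem and the Kirby calculus problem in full. We answer the freeness question only for aspherical manifolds and for $\mathbb{RP}^3$. We do not decide whether the *virtual* slice genus of a classical knot equals its slice genus.

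### 1.4 Methods and credit

Theorem C and the statements about twisted links draw on Bourgoin's interpretation of diagrams as links in oriented $I$-bundles. For Theorems A and B, we stack the orientation double covers of all the thickenings in a sequence of moves into one 3-manifold. Every stabilization then becomes an isotopy.

Double covers of twisted links were studied in [KK]. Cobordisms between carrier surfaces are standard in virtual concordance. The passage to the universal cover follows Boden and Nagel [BN] and [NOPP].

For Theorem C, we take the oriented $I$-bundle over $\mathbb{RP}^2\times[0,1]$. Kawauchi [Kaw] used a related $I$-bundle to prove that strongly negative amphichiral knots are rationally slice.

## 2. Thickenings and movies

Let $F$ be a compact surface, possibly disconnected or non-orientable. Let $\widehat F$ be its orientation double cover, whose points are the points of $F$ together with a local orientation. The surface $\widehat F$ is canonically oriented, and its deck transformation $\tau$ reverses the orientation. Put
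$$M(F)=\big(\widehat F\times[-1,1]\big)\big/\big((v,t)\sim(\tau v,-t)\big).$$
This is Bourgoin's *oriented thickening* of $F$. The quotient map
$$\pi\colon\widehat F\times[-1,1]\to M(F)$$
is an orientation-preserving double covering.

Every embedding of surfaces induces an orientation-preserving embedding of their thickenings. If $F$ is oriented, then $M(F)=F\times[-1,1]$. We regard a classical link as lying in a ball in $M(S^2)$.

**Definition.** A *movie* is a finite sequence of pairs $(F_i,L_i)$, where $F_i$ is a closed surface and $L_i$ is a link in the interior of $M(F_i)$. Consecutive pairs differ by one of the following steps.

- **(S) Change of surface.** A compact surface $N$ is embedded in both $F_i$ and $F_{i+1}$, and $L_i$ and $L_{i+1}$ are the images of a single link in the interior of $M(N)$.
- **(I) Isotopy** in $M(F_i)=M(F_{i+1})$.
- **(X) Crossing change** in $M(F_i)=M(F_{i+1})$.
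- **(K) Kirby move** in $M(F_i)=M(F_{i+1})$. This is a handle slide, or the insertion or deletion of a $\pm1$-framed unknot in a ball disjoint from the rest of the link.

When (K) is allowed, the links are framed, and (S) and (I) must respect the framings. Step (S) includes surface homeomorphisms and Bourgoin's stabilizations by handles and crosscaps.

The following is the easy direction of [Bo, Theorem 2], with the extra moves included.

**Lemma 2.1.** *Let $L,L'$ be classical links.*

1. *A sequence of twisted or virtual Reidemeister moves and $m$ crossing changes from $L$ to $L'$ gives a movie from $(S^2,L)$ to $(S^2,L')$. It has $m$ steps (X), and all its other steps are (S) or (I).*
2. *If $L,L'$ are framed, a virtual Kirby equivalence gives a movie from $(S^2,L)$ to $(S^2,L')$ with steps (S), (I) and (K).*

*Proof.* A diagram $D$ determines a ribbon surface $N(D)$. It has a disc for each classical crossing and a band for each edge, with a half twist at each bar. Bands do not meet at virtual crossings. The diagram determines a link $L(D)\subset M(N(D))$, and the blackboard framing is the push-off along $N(D)$.

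Any two closed surfaces containing $N(D)$ give pairs related by (S). If $D$ is classical, $S^2$ is one such surface.

The four virtual moves and the three twisted moves do not change the ribbon surface or the link in its oriented thickening [Bo, proof of Lemma 1].

A classical Reidemeister move, a crossing change or a blow-up takes place in a planar disc with no bars or virtual crossings. Adjoin this disc to $N(D)$. The resulting surface carries the diagrams before and after the move. In the thickening of any closed surface containing it, the move is a step (I), (X) or (K). Framed Reidemeister moves are framed isotopies.

For a handle slide, the blackboard parallel of the component being slid over already lies in $N(D)$. Adjoin the band used for the slide, in the same way as an edge of the diagram. The resulting surface again carries both diagrams, and the move is an ordinary handle slide in its thickening. ∎

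## 3. A whole movie fits in one 3-manifold

Given a movie, put
$$\widehat L_i=\pi^{-1}(L_i)\subset\widehat F_i\times[-1,1].$$
If $L_i$ is framed, give $\widehat L_i$ the lifted framing.

**Proposition 3.1.** *Let $(F_i,L_i)$, $0\le i\le n$, be a movie with $F_0=F_n=S^2$. There are a closed oriented 3-manifold $W$, possibly disconnected, and orientation-preserving embeddings*
$$j_i\colon\widehat F_i\times[-1,1]\to W$$
*with the following properties.*

1. *If the step from $i$ to $i+1$ is (I), (X) or (K), then $j_{i+1}=j_i$.*
2. *If it is (S), with common subsurface $N$, then the restrictions of $j_i$ and $j_{i+1}$ to $\widehat N\times[-1,1]$ are isotopic embeddings. In particular, $j_i(\widehat L_i)$ and $j_{i+1}(\widehat L_{i+1})$ are isotopic in $W$, respecting framings.*

*Proof.* Consider a step (S). We first construct an oriented cobordism $V_i$ from $\widehat F_i$ to $\widehat F_{i+1}$ that contains the product cobordism $\widehat N\times[0,1]$.

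Let $E$ and $E'$ be the closures of the complements of $\widehat N$ in $\widehat F_i$ and $\widehat F_{i+1}$. Both inclusions of $\widehat N$ preserve orientation, so
$$\Sigma=(-E)\cup\big(\partial\widehat N\times[0,1]\big)\cup E'$$
is a closed oriented surface. It is therefore the oriented boundary of a disjoint union $H$ of handlebodies. Glue $H$ to $\widehat N\times[0,1]$ along $\partial\widehat N\times[0,1]$. The result is $V_i$.

The steps (S) divide the movie into runs, and the surface $F$ is constant during each run. Take one block $\widehat F\times[-1,1]$ for each run. Stack the blocks in order, joining the top of each block to the bottom of the next by the corresponding $V_i$. This gives a compact oriented 3-manifold whose boundary consists of the four spheres $\widehat F_0\sqcup\widehat F_n$. Cap these with balls to obtain $W$.

Let $j_i$ be the inclusion of the block of the run containing $i$. Then (1) holds by construction.

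At a step (S), consider the copies of $\widehat N\times[-1,1]$ in the two adjacent blocks. Together with $\widehat N\times[0,1]\subset V_i$, they form a product of $\widehat N$ with an interval. Translation along that interval is the isotopy required in (2). ∎

The construction makes no attempt to simplify the movie, and we have no control over the topology of $W$. The next two sections remove $W$ from the conclusion, first by passing to its universal cover and then by cancelling it as a connected summand.

## 4. Proof of Theorem A

We use the following standard consequence of geometrization, as in [BN].

**Lemma 4.1.** *Let $W$ be a closed connected oriented 3-manifold. Every compact subset of its universal cover $\widetilde W$ has a neighbourhood that admits an orientation-preserving embedding in $S^3$.*

*Proof.* By prime decomposition and geometrization, $W$ is a connected sum of manifolds with universal cover $S^3$, $\mathbb R^3$ or $S^2\times\mathbb R$. Thus $\widetilde W$ is built from copies of these spaces by removing locally finite families of open balls and gluing along the boundary spheres in the pattern of a tree.

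A compact set lies over a finite subtree. In each piece, it lies in a compact punctured 3-sphere, which we may take to contain the relevant gluing spheres. A finite tree of punctured 3-spheres is a punctured 3-sphere. ∎

*Proof of Theorem A.* It suffices to prove $d\le d_{tw}$. Put $m=d_{tw}(L,L')$. Take the movie given by Lemma 2.1(1) and the manifold $W$ given by Proposition 3.1.

Parametrize $L$ by a disjoint union of circles $\Gamma$. During each run, the movie is a family of immersions $f_t\colon\Gamma\to M(F)$. Over the whole movie, these are embeddings except at $m$ moments. At each of those moments, exactly two points of $\Gamma$ have the same image, and the two strands pass transversely through each other.

**Step 1: lifting to $W$.** Initially $L$ lies in a ball $B\subset M(S^2)$. Choose one lift of $B$ under $\pi$. This determines a lift of $f_0$.

During a run, continue the lift by the homotopy lifting property and compose with $j_i$. At a step (S), move the lifted link into the next block by the isotopy of Proposition 3.1(2). It is then a lift of the first link of the next run, so we can continue.

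This gives a family of immersions $g_t\colon\Gamma\to W$. Its image lies in the component $W_0$ of $W$ that contains the chosen copy of $B$.

**Step 2: lifting to the universal cover.** Choose a lift of that copy of $B$ to $\widetilde W_0$. Lift $g_t$ accordingly to $\widetilde g_t\colon\Gamma\to\widetilde W_0$. The image of the whole family is compact. By Lemma 4.1, we may regard $\widetilde g_t$ as a family of immersions in $S^3$.

**Step 3: counting crossing changes.** During a step (S), the maps $\widetilde g_t$ are embeddings. During a run,
$$\widetilde g_t(a)=\widetilde g_t(b)\quad\Longrightarrow\quad f_t(a)=f_t(b).$$
So $\widetilde g_t$ can fail to be an embedding only at the $m$ exceptional moments, and it has at most one double point at each of them. Covering maps are local diffeomorphisms, so any such double point is again a transverse crossing change. Hence $\widetilde g_t$ consists of isotopies and at most $m$ crossing changes in $S^3$.

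**Step 4: identifying the ends.** The initial link is the image of $L$ under an orientation-preserving embedding $B\to S^3$. It is therefore isotopic to $L$.

By hypothesis, the components of $L'$ lie in pairwise disjoint balls $B_1,\dots,B_r\subset M(S^2)$, one in each ball. The $k$-th component of the final lifted link lies in a lift of $B_k$, where it has the same oriented knot type as the $k$-th component of $L'$. Lifts of disjoint balls are disjoint. So the final link is the split union of the components of $L'$, which is $L'$.

Therefore $d(L,L')\le m$. ∎

**Remark.** The hypothesis on $L'$ is used only in Step 4. Different components may end in different lifts of a ball containing $L'$, so we make no claim about the distance between two arbitrary links.

## 5. Proof of Theorem B

By Lemma 2.1(2), it suffices to prove the following statement. It is also the precise meaning of the last sentence of Theorem B.

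**Proposition 5.1.** *Suppose that classical framed links $L,L'$ are joined by a movie with steps (S), (I) and (K). Then $S^3(L)\cong S^3(L')$ as oriented manifolds.*

*Proof.* We first claim that $\pi$ is trivial over every component of every $L_i$. Equivalently, $w_1(F_i)$ vanishes on the projection of each component.

This holds initially, and it is preserved by isotopy. It is preserved by (S), because it can be checked in $N$. It holds for an inserted unknot. A handle slide replaces the mod 2 homology class of a component by the sum of two such classes. This proves the claim.

Next, each step (K) lifts to two Kirby moves on $\widehat L_i$. For the insertion or deletion of an unknot this is clear.

Suppose that a component $C$ is slid over a component $C'$. Consider the union of $C$, the band, and the framing annulus between $C'$ and its parallel. Its fundamental group is generated by loops freely homotopic to $C$ and $C'$. By the claim, $\pi$ is trivial over a regular neighbourhood of this union. The slide therefore lifts to two handle slides with disjoint supports.

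Let $W$ and $j_i$ be given by Proposition 3.1, and let $W_i$ be the result of surgery on $j_i(\widehat L_i)\subset W$. Consecutive framed links in $W$ differ by an isotopy or by two Kirby moves. Hence
$$W_0\cong W_n$$
as oriented manifolds.

For a closed oriented 3-manifold $X$, let $P(X)$ be the multiset of the oriented prime summands of all its components, omitting $S^3$. This is well defined by the Kneser–Milnor theorem [Mil].

The framed link $j_0(\widehat L_0)$ consists of two copies of $L$ in disjoint balls. Neither copy is mirrored, because $\pi$ and $j_0$ preserve orientation. Therefore
$$P(W_0)=P(W)+2P(S^3(L)).$$
In the same way,
$$P(W_n)=P(W)+2P(S^3(L')).$$
It follows that $P(S^3(L))=P(S^3(L'))$. Both manifolds are connected, so they are orientation-preservingly diffeomorphic. ∎

Kirby's theorem [Ki] says that framed links in $S^3$ with orientation-preservingly diffeomorphic surgeries are related by isotopies, handle slides, and blowing up and down. This completes the proof of Theorem B. ∎

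## 6. Proof of Theorem C

Let
$$M=M(\mathbb{RP}^2)=\big(S^2\times[-1,1]\big)\big/\big((v,t)\sim(-v,-t)\big).$$
Identify $\partial M$ with $S^2$ by $[v,1]\mapsto v$. Then $\mathbb{RP}^3=M\cup B^3$.

The fibre $f_v=\{[v,t]:-1\le t\le1\}$ has endpoints $\pm v$. Together with the diameter $\delta_v\subset B^3$ joining $\pm v$, it forms a projective line $\ell_v$. All oriented projective lines are isotopic, because the connected group $SO(4)$ acts transitively on them.

**Step 1: cutting $K$ in half.** Near $0$, the knot $K$ is the graph of an odd function over its tangent line. Multiplying that function by an even cutoff straightens $K$ near $0$ and keeps it invariant under $\rho$. Do the same at $\infty$.

Remove small round balls about $0$ and $\infty$, and identify what remains with $S^2\times[0,1]$. In these coordinates,
$$\rho(v,s)=(-v,s).$$
The involution $\rho$ exchanges the two arcs of $K\setminus\{0,\infty\}$. So $K$ meets $S^2\times[0,1]$ in two disjoint arcs $\alpha$ and $\rho\alpha$. Here $\alpha$ runs from a point $(p,0)$ to a point $(q,1)$, and its $S^2$-coordinate is constant near each end.

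Thus $K$ lies in the boundary of the 4-ball $\mathbb B=B^3\times[0,1]$ as
$$K=(\delta_p\times0)\cup\alpha\cup(\delta_q\times1)\cup\rho\alpha.\tag{1}$$

**Step 2: the $I$-bundle over the quotient arc.** The manifold $M\times[0,1]$ is the oriented $I$-bundle over $\mathbb{RP}^2\times[0,1]$. The part of it that lies over the image of $\alpha$ is
$$R=\{([v,t],s):(v,s)\in\alpha,\ -1\le t\le1\}.$$
Since $\alpha\cap\rho\alpha=\varnothing$, this is an embedded rectangle. Two of its sides are $f_p\times0$ and $f_q\times1$. The side $t=1$ is $\alpha$. The side $t=-1$ is $\rho\alpha$, because $[v,-1]=[-v,1]$.

**Step 3: a pair of pants.** Regard $\mathbb B$ as a ball in the interior of $\mathbb{RP}^3\times[-1,2]$, and put
$$Q=(\ell_p\times[-1,0])\ \cup\ R\ \cup\ (\ell_q\times[1,2]).$$
This surface lies in the complement of the interior of $\mathbb B$. Near the levels $0$ and $1$, it agrees with the part of $\ell_p\times\mathbb R$ or $\ell_q\times\mathbb R$ lying in that complement. So it is smooth and properly embedded once the corners of $\mathbb B$ are rounded.

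The surface $Q$ consists of two annuli joined by one band, so it is a pair of pants. Two of its boundary components are $\ell_p\times\{-1\}$ and $\ell_q\times\{2\}$. By (1), the third is $K\subset\partial\mathbb B$. Orient $Q$ so that it induces the given orientation on $K$.

**Step 4: the concordance.** Choose an embedded arc in $Q$ from $K$ to $\ell_p\times\{-1\}$. Let $Z$ be the union of $\mathbb B$ and a thin neighbourhood of this arc. Then $Z$ is a standard half-ball attached to the boundary of $\mathbb{RP}^3\times[-1,2]$. Removing it leaves a copy of $\mathbb{RP}^3\times[-1,2]$.

What remains of $Q$ is an annulus. One of its ends is a projective line. The other is the connected sum of a projective line with $K$ or with the reversed mirror image $-K$, depending on orientation conventions. The map $\rho$ reverses the orientations of both $S^3$ and $K$, so $-K=K$. The annulus is therefore a concordance from $\ell\#K$ to $\ell$. ∎

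## 7. Consequences of Theorem C

We use a theorem of A. N. Miller [Mi]: *for every $g$, there is a strongly negative amphichiral knot that bounds no locally flat orientable surface of genus at most $g$ in $B^4$.*

### 7.1 The twisted slice genus

Following Kauffman's definition for virtual knots [Kau], a *cobordism* of twisted diagrams is a sequence of Bourgoin's moves, births, deaths and oriented saddles. Let $g_{tw}(K)$ be the least genus of a connected cobordism from $K$ to the empty diagram.

**Corollary 7.1.** *Every strongly negative amphichiral knot has $g_{tw}(K)\le1$. Hence $g_4-g_{tw}$ is unbounded on classical knots.*

*Proof.* For a classical knot diagram $D$, write $D^b$ for $D$ with one bar added. Let $U$ be the crossingless circle. Then $U^b$ and $K^b$ are diagrams of $\ell$ and $\ell\#K$ in $M(\mathbb{RP}^2)$.

By general position, the concordance of Theorem C misses an arc $\{\mathrm{pt}\}\times[0,1]$. So we may take it to lie in $M(\mathbb{RP}^2)\times[0,1]$. In Morse position, it is a sequence of isotopies, births, deaths and saddles in $M(\mathbb{RP}^2)$. After further isotopies, each birth, death and saddle projects to the standard planar one. By [Bo, Theorem 2], the isotopies are realized by moves on twisted diagrams. Thus $K^b$ and $U^b$ are joined by an annular cobordism of twisted diagrams.

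Two adjacent bars can be created or cancelled by Bourgoin's move T2. Create two bars on $K$, and use a saddle to split off a small circle carrying one of them. This is the first step of the cobordism
$$K\ \xrightarrow{\text{saddle}}\ K^b\sqcup U^b\ \xrightarrow{\text{concordance}}\ U^b\sqcup U^b\ \xrightarrow{\text{saddle, T2}}\ U\ \xrightarrow{\text{death}}\ \varnothing.$$
This cobordism is connected and has genus one. The second assertion follows from Miller's theorem. ∎

### 7.2 The local action of the concordance group

The results of this subsection hold in both the smooth and the locally flat categories. The next proposition extends the covering argument of [BN, NOPP].

**Proposition 7.2.** *Let $Y$ be a closed, connected, oriented, irreducible 3-manifold. Let $J\subset Y$ and $K\subset S^3$ be knots, and suppose that $J\#K$ is concordant to $J$.*

1. *If $\pi_1(Y)$ is infinite, then $K$ is slice.*
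2. *If $\pi_1(Y)$ is finite and $J$ represents an element of order $n$, then $n[K]=0$ in $\mathcal C$.*

*Proof.* (1) Choose a basepoint $y\in J$ outside the ball in which $K$ is tied. Both $J$ and $J\#K$ represent the same element $x\in\pi_1(Y,y)$. Choose an arc in the concordance that joins the two copies of $y$. It projects to a loop representing some $h\in\pi_1(Y,y)$. Cutting the annulus along this arc shows that $x$ and $h$ commute.

The manifold $Y$ is aspherical, so $\pi_1(Y)$ is torsion-free. Hence $G=\langle x,h\rangle$ is trivial, $\mathbb Z$ or $\mathbb Z^2$, and it has infinite index. Let $Y_G$ be the corresponding cover.

Every cover of $Y$ with finitely generated fundamental group is the interior of a compact manifold. This is a consequence of geometrization and the tameness theorem; see [Ca]. Here that compact manifold is orientable and irreducible, with nonempty boundary. So it is $B^3$, $S^1\times D^2$ or $T^2\times[0,1]$. In each case, $Y_G$ embeds in $S^3$.

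Since $x\in G$, the concordance lifts to an embedded annulus in $Y_G\times[0,1]$. Since $h\in G$, its two ends pass through the same lift of $y$. They are therefore $\widetilde J\#K$ and $\widetilde J$, for one and the same lift $\widetilde J$ of $J$. Embedding $Y_G$ in $S^3$ gives
$$[\widetilde J]+[K]=[\widetilde J]\quad\text{in }\mathcal C,$$
so $K$ is slice.

(2) By geometrization, the universal cover of $Y$ is $S^3$. A component $\widetilde J$ of the preimage of $J$ covers $J$ with degree $n$. The corresponding component of the preimage of $J\#K$ is $\widetilde J\#nK$.

A component of the preimage of the concordance joins this knot to a deck translate of $\widetilde J$. Deck transformations preserve orientation, so that translate has the same oriented knot type as $\widetilde J$. Hence $n[K]=0$. ∎

**Corollary 7.3.** *The local action of $\mathcal C$ is free on the concordance classes of knots in every closed oriented aspherical 3-manifold. In $\mathbb{RP}^3$, it is free on the null-homotopic class and is not free on the other class. The stabilizer of $\ell$ is an infinite group of exponent two.*

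*Proof.* A closed oriented aspherical 3-manifold is irreducible and has infinite fundamental group, so Proposition 7.2(1) applies. Proposition 7.2(2) with $n=1$ handles null-homotopic knots in $\mathbb{RP}^3$. With $n=2$, it shows that the stabilizer of $\ell$ is annihilated by $2$.

By Theorem C, this stabilizer contains every strongly negative amphichiral knot. By Miller's theorem, these knots have unbounded topological slice genus, so they represent infinitely many concordance classes in either category. ∎
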